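\documentclass[reqno,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Robustness and distances in spatial preferential attachment networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the spatial preferential attachment model of Jacob and M\"orters, new vertices prefer to link to vertices that are nearby and have large degree. The degrees follow a power law with exponent $\tau$, and a second exponent $\delta>1$ governs the decay of the link probability in space. Jacob and M\"orters proved that the network is robust under random removal of vertices if $\tau<2+1/\delta$, and conjectured that it is not robust if $\tau>2+1/\delta$. We prove this conjecture in every dimension. We also show that for affine attachment rules the network is robust at the threshold itself. For $\tau<2+1/\delta$ we determine the typical distance up to lower order terms, matching an upper bound of Hirsch and M\"onch. At the threshold, for affine rules and power-law decay, we show that it is $(\frac{2\delta}{1+\delta}+o(1))\log n/\log\log n$.
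\end{abstract}

\maketitle

\section{Introduction}

A network is called \emph{robust} if it keeps a giant component when its vertices fail at random, no matter how small the surviving fraction is. Experiments suggest that real networks owe this property to their heavy-tailed degrees~\cite{AJB}. For preferential attachment graphs without geometry this is well understood: if the degrees follow a power law with exponent $\tau$, then the transition to robustness takes place at $\tau=3$~\cite{BRrobust,DM}. For $\tau<3$ these graphs are also \emph{ultra-small}, i.e.\ typical distances are of order $\log\log n$~\cite{DMM}.

However, these graphs are locally tree-like, whereas real networks are strongly clustered. \emph{Spatial} preferential attachment models~\cite{ABCJP,JM15} produce both clustering and a power law from one mechanism: a new vertex favours targets that are close to it and already have large degree. In the model of Jacob and M\"orters the vertices live in $d$ dimensions, and the link probability decays like the distance to the power $-d\delta$, where $\delta>1$.

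Jacob and M\"orters~\cite{JM17} proved that their network is robust if $\tau<2+1/\delta$. They also proved that it is not robust if $\tau>3$, or if $d=1$ and $\tau>2+1/(\delta-1)$. They conjectured that $2+1/\delta$ is the true threshold. This value has since been confirmed for a simplified model, in which the degree of a vertex is replaced by a deterministic function of its age~\cite{GLM}. To our knowledge the conjecture itself has remained open, and for $d\ge2$ no value $\tau<3$ was known to give a non-robust network.

\subsection{Our contribution}
We prove the conjecture in every dimension (Theorem~\ref{thm:main}). We also treat the critical case $\tau=2+1/\delta$, which is not covered by the dichotomy in~\cite{GLM} even for the simplified model. For affine attachment rules the critical network is robust, regardless of subpolynomial corrections to the spatial decay.

In Theorem~\ref{thm:dist} we show that the same threshold governs distances. They are at least logarithmic for $\tau>2+1/\delta$. For $\tau<2+1/\delta$ we prove that the doubly logarithmic upper bound of Hirsch and M\"onch~\cite{HM} is sharp, including its constant. The critical network is not ultra-small, and for affine rules and power-law decay we determine its typical distance up to a factor $1\pm o(1)$.

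Our starting point is the analysis of localised bootstrap percolation by Koch and Lengler~\cite{KL}. They show that activity leaves a small region through a cascade: the local hubs of each region activate the hubs of a much larger region, and the failure probabilities are summable. A round-by-round first moment bound then shows that nothing travels faster. In our critical network a single hub has too few neighbours to sustain their doubly exponential cascade. The main new observation is that a hub \emph{together with its descendants} acts like a hub with a strictly larger growth exponent, however many vertices have been removed.

\subsection{Related work}
Paths through layers of increasingly large hubs are a classical tool for scale-free graphs, see~\cite{NR}. The robustness proof in~\cite{JM17} and the distance bound in~\cite{HM} join old vertices through young common neighbours.

Our negative results build on three earlier ideas. Jacob and M\"orters~\cite{JM17} shorten a path along common children, so that the degrees of distant path vertices are generated by disjoint sets of points. Gracar, L\"uchtrath and M\"orters~\cite{GLM} decompose a path without shortcuts at its successively oldest vertices and integrate out the younger ones. Gracar, Grauer and M\"orters~\cite{GGM} refine this decomposition and combine it with the truncated first moment method of~\cite{DMM}. In this way they obtain the constant of Theorem~\ref{thm:dist}~(iii) for the age-based model. Section~\ref{sec:upper} follows the ideas of~\cite{GLM,GGM}. Their theorems assume independent edges, or a product bound for all paths, and so they do not apply here. We prove a product bound for a restricted class of configurations (Lemma~\ref{lem:product}) and arrange the path counting so that no other configurations occur.

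\section{Model and notation}

\subsection{Graph model}
We use the rescaled form of the model in~\cite{JM15,JM17}, in which time runs from $0$ to $1$ and space has volume $n$.

\textbf{Ground space and vertices.}
Fix $d\ge1$ and let $\TT$ be the $d$-dimensional torus of volume $n$. The vertex set $X$ is a Poisson process of intensity one on $\TT\times(0,1]$. A vertex $x$ consists of a position and a \emph{birth time} $t_x$, and $x$ is \emph{older} than $y$ if $t_x<t_y$. Let $r(x,y)$ be the volume of a Euclidean ball in $\RR^d$ whose radius is the distance between the two positions. We use three properties of $r$.
\begin{itemize}
\item For $h\ge0$, the integral of $h(r(x,y))$ over the position of $y$ is at most $\int_0^\infty h(r)\,dr$.
\item We have $r(x,y)\le2^d\max\{r(x,z),r(z,y)\}$.
\item If $x,y$ lie in a cube of volume $V$, then $r(x,y)\le C_0V$, where $C_0=C_0(d)\ge1$.
\end{itemize}

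\textbf{Attachment rule and profile.}
The \emph{attachment rule} $f:\{0,1,\dots\}\to(0,\infty)$ is non-decreasing. The \emph{profile} $\varphi:[0,\infty)\to[0,1]$ is non-increasing and has integral one. We assume
\[
\lim_{k\to\infty}\frac{f(k)}k=\gamma\in(0,1)\qquad\text{and}\qquad
\lim_{r\to\infty}\frac{\log(1/\varphi(r))}{\log r}=\delta\in(1,\infty].
\]
This includes regularly varying profiles of index $-\delta$ and, with $\delta=\infty$, profiles of bounded support as in~\cite{ABCJP}. We say that the model has \emph{exact exponents} if $f(k)=\gamma k+f(0)$ and $\varphi(r)=\Theta(r^{-\delta})$ as $r\to\infty$.

\textbf{Edges.}
Each pair of vertices carries an independent uniform \emph{label} $U_{xy}\in[0,1]$. Vertices are inserted in order of birth. For $t_x<t_y$ we join $y$ to $x$, and call $y$ a \emph{child} of $x$, if
\begin{equation}\label{eq:rule}
U_{xy}\le\varphi\left(\frac{t_y\,r(x,y)}{f(Z_x(t_y-))}\right),
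\end{equation}
where $Z_x(t)$ is the number of children of $x$ born up to time $t$. The resulting undirected graph is $G$. Its degree exponent is $\tau=1+1/\gamma$~\cite{JM15}.

\subsection{Percolation}
For a constant $p\in(0,1]$, every vertex of $G$ is \emph{retained} independently with probability $p$, and $G_p$ is the subgraph induced by the retained vertices. Thus all children count in~\eqref{eq:rule}, whether or not they are retained. The network is \emph{robust} if for every $p$ the graph $G_p$ has a component of size $\Theta(n)$ with high probability.

\subsection{Asymptotic expressions and further notation}
We write whp for ``with probability tending to one as $n\to\infty$''. The constants $c,C>0$, and those hidden in Landau notation, may change from line to line. They may depend on the model and on fixed auxiliary parameters, but not on $n$. In Lemma~\ref{lem:product}, Section~\ref{sec:upper} and Claim~\ref{claim:sub} they do not depend on $p$ or on the length of a path. An integral $\int dz$ over a vertex runs over its position and its birth time. We write $\dist$ for the graph distance in $G$.

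\section{Main results}

Set
\[
\gamma_c:=\frac{\delta}{1+\delta}\qquad\text{and}\qquad\zeta:=\frac{\gamma}{\delta(1-\gamma)},
\]
with $\gamma_c=1$ if $\delta=\infty$. We speak of the \emph{subcritical}, \emph{critical} and \emph{supercritical} regime if $\gamma<\gamma_c$, $\gamma=\gamma_c$ and $\gamma>\gamma_c$, respectively. The critical regime corresponds to $\zeta=1$ and to $\tau=2+1/\delta$.

\begin{thm}\label{thm:main}
The following holds in every dimension $d\ge1$.
\begin{enumerate}[(i)]
\item If $\gamma<\gamma_c$, then the network is not robust. More precisely, for every $\eps>0$ there is $p>0$ such that whp all components of $G_p$ have at most $n^{\max\{\gamma,1/2\}+\eps}$ vertices.
\item If $\gamma=\gamma_c$ and $f(k)\ge\gamma k$ for all large $k$, then the network is robust.
\item If $\gamma>\gamma_c$, then the network is robust.
\end{enumerate}
\end{thm}

Part (i) is the conjecture of Jacob and M\"orters. The hypothesis on $f$ in (ii) holds for all affine and all concave rules. Part (iii) is due to~\cite{JM17}, and we include it because our argument yields it at no extra cost.

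\begin{thm}\label{thm:dist}
Let $o,o'$ be independent uniformly random vertices of $G$. Then whp either $o$ and $o'$ lie in different components, or the following holds.
\begin{enumerate}[(i)]
\item If $\gamma<\gamma_c$, then $\dist(o,o')=\Omega(\log n)$.
\item If $\gamma=\gamma_c$, then $\dist(o,o')/\log\log n$ exceeds any given constant. If moreover the model has exact exponents, then
\[
\dist(o,o')=(2\gamma\pm o(1))\frac{\log n}{\log\log n}.
\]
\item If $\gamma>\gamma_c$, then
\[
\dist(o,o')=(4\pm o(1))\frac{\log\log n}{\log\zeta}.
\]
\end{enumerate}
\end{thm}

For both asymptotic formulae, Theorem~\ref{thm:main} shows that $o$ and $o'$ are connected with probability $\Omega(1)$. For affine rules the upper bound in (iii) is the result of~\cite{HM}.

\subsection{Outline}
The following discussion is informal.

\textbf{The cascade.}
A vertex born at time $s$ has about $s^{-\gamma}$ children. The nearest vertex born at time $s'\ll s$ is found in a region of volume $1/s'$, and a young vertex in that region links to it with probability about $(s')^{\delta(1-\gamma)}$. So in two steps we can move from birth time $s$ to birth time $s^\zeta$. If $\zeta>1$, then the regions that we reach grow doubly exponentially.

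\textbf{Families as hubs.}
If $\zeta=1$, we need an additional gain. For each dyadic $t\in(s,1)$, the $(t/s)^\gamma$ children born around time $t$ have $t^{-\gamma}$ children each. These groups live at different distances from their ancestor, so they are disjoint. Hence every generation gains a factor $\log(1/s)$, and all generations together gain a power of $1/s$. We prove this in Section~\ref{sec:lower}.

\textbf{Excluding other paths.}
Nearby vertices draw their children from the same points, so their degrees are correlated. On a shortest path, however, only vertices at most two steps apart can share a child. Until they share a child, degree processes are dominated by independent Yule processes. This allows us to replace degrees by powers of birth times, at a constant cost per edge. The resulting integrals are estimated in Section~\ref{sec:upper}.

\subsection{Additional remarks}
As $\delta\downarrow1$, the constant $2\gamma_c$ in Theorem~\ref{thm:dist}~(ii) tends to one. This agrees with the diameter $(1+o(1))\log n/\log\log n$ of the Barab\'asi--Albert graph~\cite{BRdiam}. We make no claim about robustness in the critical regime if $f(k)<\gamma k$ infinitely often, and we do not claim a matching upper bound in Theorem~\ref{thm:dist}~(i).

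\section{Preliminaries}

\subsection{Tools}
We use the Mecke formula~\cite[Chapter~4]{LP}: the expected number of tuples of distinct vertices with some property is the integral, over all tuples of points, of the probability that the property holds after these points are added to $X$.

The construction is monotone. If we apply~\eqref{eq:rule} to a subset of $X$ with the same labels, then by induction on the birth times we obtain a subgraph of $G$. For $s\ge t_x$, let $Q(x,s)$ be the cube of volume $1/s$ centred at $x$. The \emph{local network} $G(x,s)\subseteq G$ is generated by $x$ and the points of $X$ in $Q(x,s)$ that are born after time $s$. We only use it when $1/s=o(n)$, so that the cube is isometric to a cube in $\RR^d$. If we let time continue beyond $1$, then dividing times by $s$ and multiplying volumes by $s$ turns $G(x,s)$ into a network whose law does not depend on $s$.

The following fact is needed only for the upper bounds in Theorem~\ref{thm:dist}.

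\begin{fact}[\cite{JM15,JM17}]\label{fact:limit}
Rule~\eqref{eq:rule}, applied to a Poisson process of intensity one on $\RR^d\times(0,1]$, defines a locally finite graph $G_\infty$ which almost surely has at most one infinite component. If $G$ is built from the points in the centred cube of volume $n$, then almost surely each vertex has the same neighbours in $G$ as in $G_\infty$ for all large $n$.
\end{fact}

\subsection{Basic properties of the degrees}
For lower bounds we fix $\gamma_0\in(0,\gamma]$ such that $f(k)\ge\gamma_0k$ for all large $k$. Every $\gamma_0<\gamma$ qualifies. We call $x$ \emph{fertile} in $G(x,s)$ if its number of children in that network satisfies
\[
f(Z_x(t-))\ge(t/s)^{\gamma_0}\qquad\text{for all }t>2s.
\]

\begin{lem}\label{lem:fertile}
For every $c>0$ there is $c'>0$ with the following property. If $\mathcal E$ is an event of probability at least $c$ that is determined by $G(x,2s)$ and its retained vertices, then with probability at least $c'$ the event $\mathcal E$ occurs and $x$ is fertile in $G(x,s)$.
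\end{lem}

\begin{proof}
By scaling we may take $s=1$ and let time run to infinity. Since $\delta>1$, there is $\theta>0$ with $\int_R^\infty\varphi=O(R^{-\theta})$. Choose $\beta$ with
\[
\max\{\gamma_0/2,\ \gamma_0-\theta(1-\gamma_0)\}<\beta<\gamma_0,
\]
and put $F(t):=t^{\gamma_0}+t^\beta$. Let $N(t)$ count the points $z$ in $Q(x,1)$ that are born in $(2,t]$ and satisfy $U_{xz}\le\varphi(t_zr(x,z)/F(t_z))$. This is a Poisson process with intensity $\frac{F(t)}t\big(1-O((F(t)/t)^\theta)\big)$. Therefore
\[
\gamma_0\EE[N(t)]=t^{\gamma_0}+(\gamma_0/\beta+o(1))\,t^\beta\qquad\text{as }t\to\infty.
\]
Since $\beta>\gamma_0/2$, almost surely $N(t)-\EE[N(t)]=o(t^\beta)$, and so $\gamma_0N(t)-F(t)\to\infty$. Hence for a large constant $K$ the event
\[
\mathcal N:=\{\gamma_0(K+N(t-))\ge F(t)\text{ for all }t>2\}
\]
has probability at least $1-c/2$. We may assume that $f(k)\ge\gamma_0k$ for $k\ge K$.

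The event $\{Z_x(2)\ge K\}$ has positive probability and is independent of $\mathcal E\cap\mathcal N$. Suppose that all three events occur. By induction over the jumps of $N$, every point counted by $N$ is a child of $x$, and $f(Z_x(t-))\ge\gamma_0(K+N(t-))\ge F(t)$ for all $t>2$. So $x$ is fertile.
\end{proof}

For upper bounds we fix $\gamma_1\in(1/2,1)$ and $\delta_1\in(1,\infty)$ such that
\begin{equation}\label{eq:upperexp}
f(k)\le\gamma_1k+O(1)\qquad\text{and}\qquad\varphi(r)=O(r^{-\delta_1}).
\end{equation}
This holds whenever $\gamma_1>\gamma$ and $\delta_1<\delta$. With exact exponents it also holds for $\gamma_1=\gamma$ and $\delta_1=\delta$. For $t_x<t_y$ we put
\[
\rho(x,y):=t_x^{\gamma_1}t_y^{1-\gamma_1}r(x,y)\qquad\text{and}\qquad\kappa(x,y):=\min\{1,\rho(x,y)^{-\delta_1}\},
\]
and we extend both functions symmetrically. Two points are \emph{close} if $\rho(x,y)\le1$. For $A>0$, integrating over the position of either point gives
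\begin{equation}\label{eq:space}
\int_\TT\min\{1,A\rho(x,y)^{-\delta_1}\}\le CA^{1/\delta_1}\,t_x^{-\gamma_1}t_y^{\gamma_1-1}.
\end{equation}

\begin{lem}\label{lem:product}
Add a fixed finite set $Y$ of points to $X$. Let $F$ be a set of pairs $(x,y)$ in $Y$ with $t_x<t_y$, and let $P$ be the set of their first entries. Assume that each $x\in P$ is the first entry of at most two pairs, and fix a colouring of $P$ with three colours. Then the probability that
\begin{enumerate}[(a)]
\item all pairs in $F$ are edges,
\item each $x\in P$ has at most two children in $Y$, and
\item no two vertices in $P$ of the same colour have a common child
\end{enumerate}
is at most $\prod_{(x,y)\in F}C\kappa(x,y)$.
\end{lem}

\begin{proof}
Condition on the labels of all pairs within $Y$, and fix a colour class $P'$. Choose an integer $k_0\ge1$ with $f(k+2)\le\gamma_1(k+k_0)$ for all $k$. For $x\in P'$, let $N_x(t)$ be the number of children of $x$ outside $Y$ born up to time $t$. We reveal the points in order of birth, and stop when (b) or (c) is first violated within $P'$. Before this time no two of the processes $N_x$ jump together, and at time $t>t_x$ the process $N_x$ jumps alone with intensity at most
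\[
\int_0^\infty\varphi\left(\frac{tr}{f(N_x(t-)+2)}\right)dr=\frac{f(N_x(t-)+2)}t\le\frac{\gamma_1(N_x(t-)+k_0)}t.
\]

Let $W_x$ start from $k_0$ at time $t_x$, and let it jump whenever $N_x$ jumps strictly before the stopping time. Using independent randomness, give it additional jumps so that its total intensity is $\gamma_1W_x(t-)/t$ at all times. These processes have no common jumps, and the intensity of each depends only on its own state. So they are independent Yule processes in the time scales $\log(t/t_x)$. Each $W_x(t)$ is a sum of $k_0$ independent geometric variables of mean $(t/t_x)^{\gamma_1}$. Hence the martingale $(t_x/t)^{\gamma_1}W_x(t)$ is bounded in $L^q$ for every finite $q$. By Doob's inequality its supremum $\xi_x\ge1$ has all moments. The variables $\xi_x$ are independent and identically distributed.

If (b) and (c) hold, then $f(Z_x(t-))\le\xi_x(t/t_x)^{\gamma_1}$ for all $x\in P'$ and $t_x<t\le1$. So (a) implies
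\[
U_{xy}\le\varphi(\rho(x,y)/\xi_x)\le C\xi_x^{\delta_1}\kappa(x,y)\qquad\text{for all }(x,y)\in F\text{ with }x\in P'.
\]
We apply Markov's inequality to $\xi_x^{12\delta_1}$, and recall that each $x$ is the first entry of at most two pairs. This bounds the conditional probability of (a)--(c) by
\[
\prod_{(x,y)\in F,\ x\in P'}C\min\{1,\kappa(x,y)/U_{xy}\}^6.
\]
We have one such bound for each colour. Their geometric mean is $\prod_{F}C\min\{1,\kappa(x,y)/U_{xy}\}^2$. The lemma follows by integrating over the labels, because $\int_0^1\min\{1,\kappa/u\}^2du\le2\kappa$.
\end{proof}

\section{Spreading through the network}

\subsection{Lower bound on the speed}\label{sec:lower}
Fix $p\in(0,1]$. A \emph{descendant of depth $k$} of $x$ is the last entry of a sequence $x,z_1,\dots,z_k$ in which each $z_i$ is a retained child of its predecessor. Part (c) of the next lemma is the reason why the critical network is robust.

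\begin{lem}\label{lem:family}
Each of the following holds in $G(x,s)$ with probability bounded away from zero as $s\to0$.
\begin{enumerate}[(a)]
\item The vertex $x$ has $\Omega(s^{-\gamma_0})$ retained children.
\item For fixed $k\ge1$, the descendants $z$ of depth $k$ satisfy $\sum_z(s/t_z)^{\gamma_0}=\Omega(\log^k(1/s))$.
\item The vertex $x$ has at least $s^{-\sigma}$ descendants, where $\sigma=\sigma(p)>\gamma_0$ is a constant.
\end{enumerate}
\end{lem}

\begin{proof}
We first describe how to select children of $x$ at a time $t\ge as$, where $a>4$ is a large constant. Choose $c_1\in(0,1]$ with $\varphi(2C_0c_1)>0$. The \emph{shell} of $x$ at time $t$ is the cube of volume $c_1(t/s)^{\gamma_0}/t$ centred at $x$, minus the concentric cube of half the side length. It lies in $Q(x,s)$. If $a$ is large, then the shells at the times $as,a^2s,\dots$ are disjoint. Moreover, we can place between $c(t/s)^{\gamma_0}$ and $(t/s)^{\gamma_0}$ disjoint cubes of volume $2^d/t$ in the shell at time $t$.

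In each of these cubes, consider the concentric cube of volume $1/t$. Select the oldest retained child $y$ of $x$ that is born there during $(t/2,t]$, if one exists. The cubes $Q(y,t)$ of the selected children are disjoint and lie in the shell. By Lemma~\ref{lem:fertile}, we have $f(Z_x(t/2))\ge(t/(2s))^{\gamma_0}$ with probability $\Omega(1)$. In that case every point $y$ of the shell that is born during $(t/2,t]$ and has $U_{xy}\le\varphi(2C_0c_1)$ is a child of $x$. So the expected number of selected children is at least $c_2(t/s)^{\gamma_0}$, where $c_2=c_2(p)>0$. The selection depends only on points born up to time $t$.

Now let $0<i_1<\dots<i_k$ be integers. Select children of $x$ at time $a^{i_1}s$. For each selected $y$, select children in $G(y,a^{i_1}s)$ at time $a^{i_2}s$, and so on. This produces a set $D(i_1,\dots,i_k)$ of descendants of depth $k$, born up to time $a^{i_k}s$. Successive steps use disjoint time intervals, so
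\begin{equation}\label{eq:family}
\EE|D(i_1,\dots,i_k)|\ge c_2^k\,a^{\gamma_0i_k}\qquad\text{and}\qquad|D(i_1,\dots,i_k)|\le a^{\gamma_0i_k}.
\end{equation}
Different sequences of length $k$ produce different vertices, with disjoint cubes. Indeed, at the first index where they differ, we pass either to disjoint shells of one vertex or to shells of different vertices with disjoint cubes.

A random variable with values in $[0,M]$ and mean at least $cM$ exceeds $cM/2$ with probability at least $c/2$. Applied to the number of children selected at time $1$, this gives (a). For (b) let $J:=\lfloor\log_a(1/s)\rfloor$. We apply the same remark, with $M=\binom Jk$, to the sum of $a^{-\gamma_0i_k}|D(i_1,\dots,i_k)|$ over all sequences with $i_k\le J$.

For (c), fix $j$ with $(j-1)c_2^2\ge2$ and put $B:=a^j$. Call the vertices in $\bigcup_{0<i<j}D(i,j)$ the \emph{offspring} of $x$. Their number is bounded, and by~\eqref{eq:family} its mean $\mu$ is at least $2B^{\gamma_0}$. The offspring $z$ are determined at time $Bs$ and have disjoint cubes $Q(z,Bs)$. So the networks $G(z,Bs)$ are conditionally independent rescaled copies of $G(x,s)$, and iteration yields a Galton--Watson process. Generation $h:=\lfloor\log_B(1/s)\rfloor$ is born by time $1$. Its size has mean $\mu^h$ and second moment $O(\mu^{2h})$, so it is at least $\mu^h/2$ with probability $\Omega(1)$. Thus any $\sigma$ with $\gamma_0<\sigma<\log_B\mu$ will do.
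\end{proof}

We now set up the cascade, which leads from a region of volume $V$ to a region of volume about $g(V)$. Schedule (A) below is the doubly exponential growth of~\cite{KL}. Schedule (B) is used for distances in the critical regime.

\begin{defn}\label{def:schedule}
A \emph{schedule} is a pair of functions of one of the forms
\[
\text{(A)}\quad g(V)=V^\lambda,\ \ m(V)=V^\eta,\qquad\qquad
\text{(B)}\quad g(V)=V\log^bV,\ \ m(V)=\log^\eta V,
\]
where $\lambda>1$, $b>0$ and $0<\eta<1$. We put $s(V):=m(V)/V$ and
\[
q_V(t):=\varphi\left(C_0\,m(g(V))^{\gamma_0}\,(t\,g(V))^{1-\gamma_0}\right).
\]
A retained vertex $x$ born in $(s(V)/2,s(V)]$ is a \emph{$V$-hub} if, in $G(x,s(V))$, it is fertile and has a set $D_x$ of descendants with $\sum_{z\in D_x}q_V(t_z)\ge m(V)$. The schedule is \emph{feasible} if a given such vertex is a $V$-hub with probability bounded away from zero as $V\to\infty$. It is \emph{feasible with depth $k$} if this holds when $D_x$ may only contain descendants of depth $k$.
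\end{defn}

\begin{lem}\label{lem:feasible}
For suitable $\gamma_0$ and $\eta$, the following holds.
\begin{enumerate}[(a)]
\item If $\gamma>\gamma_c$ and $1<\lambda<\zeta$, then (A) is feasible with depth $1$.
\item If $\gamma=\gamma_c$ and $f(k)\ge\gamma k$ for all large $k$, then (A) is feasible for some $\lambda>1$.
\item If $\gamma=\gamma_c$, the exponents are exact and $k\ge2$, then (B) with $b=(k-1)/\gamma$ is feasible with depth $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $s=s(V)$ and $m=m(V)$. We apply Lemma~\ref{lem:family} to $G(x,2s)$. By Lemma~\ref{lem:fertile}, its conclusion holds together with fertility with probability $\Omega(1)$. It remains to estimate $\sum q_V(t_z)$.

For schedule (A), a set of $\Omega(s^{-\sigma})$ descendants gives
\[
\sum_zq_V(t_z)\ge\Omega(s^{-\sigma})\,q_V(1)=V^{\sigma(1-\eta)-\lambda\delta(1-\gamma_0+\eta\gamma_0)+o(1)}.
\]
This exceeds $V^\eta$ if $\lambda\delta(1-\gamma_0)<\sigma$ and $\eta$ is small. For (a) we use Lemma~\ref{lem:family}~(a), with $\sigma=\gamma_0$ close to $\gamma$. For (b) we take $\gamma_0=\gamma$. Then $\delta(1-\gamma_0)=\gamma$, and Lemma~\ref{lem:family}~(c) provides $\sigma>\gamma$. So any $\lambda\in(1,\sigma/\gamma)$ works.

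For (c) we take $\gamma_0=\gamma$ and $\eta<1/(1+\delta)$. We have $\delta(1-\gamma)=\gamma$, $\gamma(1+\delta)=\delta$ and $s\,g(V)=m\log^bV$. Therefore, for $t\ge s$,
\[
q_V(t)\ge c\,m^{-\gamma\delta}(t\,g(V))^{-\gamma}=c\,m^{-\delta}(\log V)^{1-k}(s/t)^\gamma.
\]
Lemma~\ref{lem:family}~(b) now gives $\sum_zq_V(t_z)\ge c\,m^{-\delta}\log V\ge m$ for large $V$.
\end{proof}

\begin{thm}\label{thm:cascade}
If some schedule is feasible, then there is a random set $H$ of vertices, contained in one component of $G_p$, with the following properties.
\begin{enumerate}[(a)]
\item Whp $|H|=\Omega(n)$.
\item For every $\eps>0$ there is $M$ such that, for large $n$, a uniformly random vertex is within spatial distance $M$ of $H$ with probability at least $1-\eps$.
\item If the schedule is feasible with depth $k$, then any two vertices of $H$ have distance at most $2(k+1)I$, where
\[
I\le(1+o(1))\frac{\log\log n}{\log\lambda}\ \text{ for (A)},\qquad
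I\le(1+o(1))\frac{\log n}{b\log\log n}\ \text{ for (B)}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $V_*$ be a large constant. Starting from $n$, repeatedly replace the current volume $V'$ by the smallest $V$ of the form $2^{-dj}n$ with $g(V)\ge V'$. Let $V_0<V_1<\dots<V_I=n$ be those of these volumes that exceed $V_*$. Then
\[
V_0\le g(V_*)\qquad\text{and}\qquad g(2^{-d}V_i)<V_{i+1}\le g(V_i).
\]
The lower bound on $V_{i+1}$ gives the bounds on $I$ in (c). Write $s_i=s(V_i)$ and $m_i=m(V_i)$. For large $V_*$ we also have $V_{i+1}\ge2V_i$ and $s_{i+1}\le s_i/2$. Partition $\TT$ into nested cubes of volumes $V_i$, the \emph{boxes} of level $i$.

In each box of level $i$ we place between $cm_i$ and $m_i$ disjoint cubes of volume $2^d/s_i$. The \emph{candidate} of such a cube is the oldest retained vertex born during $(s_i/2,s_i]$ in the concentric cube of volume $1/s_i$. It exists with probability $1-e^{-p/2}$, and its local network lies in the larger cube. Hence the cubes succeed independently, each with probability $\Omega(1)$, in having a candidate that is a $V_i$-hub. The first such candidate in a fixed order is \emph{the hub} of the box. It exists with probability $1-e^{-\Omega(m_i)}$. A box \emph{fails} if it has no hub, or if it has a hub $x$ and its parent box has a hub with no neighbour in $D_x$.

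To bound the second possibility, condition on $X$, on the set of retained vertices, and on the labels of all pairs of vertices born after $s_i/2$. This determines $x$, the set $D_x$ and the candidates of level $i+1$. It does not reveal any label $U_{x'z}$ of such a candidate $x'$. So with probability at least $1-m_{i+1}e^{-m_i}$, every candidate $x'$ of the parent box has some $z\in D_x$ with $U_{x'z}\le q_{V_i}(t_z)$. If $x'$ is fertile, then this $z$ is a child of $x'$, because $t_z>2s_{i+1}$ and
\[
\frac{t_z\,r(x',z)}{f(Z_{x'}(t_z-))}\le C_0t_zV_{i+1}\Big(\frac{s_{i+1}}{t_z}\Big)^{\gamma_0}
=C_0m_{i+1}^{\gamma_0}(t_zV_{i+1})^{1-\gamma_0},
\]
where $V_{i+1}\le g(V_i)$. Thus a box of level $i$ fails with probability at most $e^{-cm_i}$.

Let $H$ consist of the hubs of those boxes that neither fail nor lie in a failed box. Each of them is joined to the hub of $\TT$ through the hubs of the boxes above it. With depth $k$, every level costs $k+1$ edges. This proves (c).

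Let $F_i$ be the fraction of boxes of level $i$ that fail. Since $V_i\ge2^iV_*$, we have $\sum_i\EE[F_i]\le1/4$ for large $V_*$. Failures in different parent boxes are independent, so $\operatorname{Var}F_i\le V_{i+1}/n$ for $i<I$. Hence the sum over the $O(\log n)$ levels with $V_{i+1}\le\sqrt n$ has variance $o(1)$. The sum over the other levels has expectation $o(1)$. So whp $\sum_iF_i\le1/2$, and then $|H|\ge n/(2V_0)$. This proves (a).

Finally, by the Cauchy--Schwarz inequality, the expected number of vertices in failed boxes of level at least $i$ is $O(n\sum_{j\ge i}e^{-cm_j/2})$. This is an arbitrarily small multiple of $n$ if $i$ is a large constant. Every other vertex shares its box of level $i$ with a vertex of $H$, and $V_i=O(1)$. This proves (b).
\end{proof}

\subsection{Upper bound on the speed}\label{sec:upper}
Let $\gamma_1,\delta_1$ be as in~\eqref{eq:upperexp}. We put $\Delta_0:=\gamma_1-\delta_1(1-\gamma_1)$, fix $\Delta\ge\max\{\Delta_0,0\}$, and define
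\[
\Lambda(t):=1+\int_1^{1/t}v^{\Delta_0-\Delta-1}\,dv.
\]
This function is non-increasing and at most $\log(e/t)$. It is bounded if $\Delta>\Delta_0$.

A sequence of points is \emph{reduced} if no two non-consecutive entries are close. An \emph{excursion} is a reduced sequence whose inner entries are younger than both ends. Let $E_k(x,y)$ be the integral of $\prod_{i=1}^k\kappa(y_{i-1},y_i)$ over the inner entries of all excursions $x=y_0,y_1,\dots,y_k=y$. The next lemma is a version of the connector estimates in~\cite{GLM,GGM}.

\begin{lem}\label{lem:excursion}
Let $t_x<t_y=t$.
\begin{enumerate}[(a)]
\item If $x,y$ are not close, then uniformly in $j\ge1$,
\[
\int_{t_z>t}\kappa(x,z)\kappa(y,z)\,t_z^{-j\Delta}\,dz\le C\Lambda(t)\,\kappa(x,y)\,t^{-j\Delta}.
\]
\item For all $k\ge1$ we have $E_k(x,y)\le(C\Lambda(t))^k\,t^{-\lfloor k/2\rfloor\Delta}\,\kappa(x,y)$.
\end{enumerate}
\end{lem}

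\begin{proof}
(a) Write $r=r(x,y)$ and $t_z=vt$. Put $A_x:=t_x^{-\gamma_1}t_z^{\gamma_1-1}$ and $A_y:=t^{-\gamma_1}t_z^{\gamma_1-1}$, so that $A_y\le A_x$. One of $r(x,z)$ and $r(y,z)$ is at least $2^{-d}r$. So by~\eqref{eq:space}, and since $\delta_1>1$, the integral of $\kappa(x,z)\kappa(y,z)$ over the position of $z$ is at most
\[
CA_y(A_x/r)^{\delta_1}+CA_x(A_y/r)^{\delta_1}\le2CA_y(A_x/r)^{\delta_1}.
\]
As $x,y$ are not close, $(A_x/r)^{\delta_1}=\kappa(x,y)v^{-\delta_1(1-\gamma_1)}$. Moreover $A_y\,dt_z=v^{\gamma_1-1}dv$. Hence the whole integral is at most $C\kappa(x,y)t^{-j\Delta}\int_1^{1/t}v^{\Delta_0-j\Delta-1}dv$, which proves (a).

(b) Let $a_1=1$ and $a_k=\sum_{i=1}^{k-1}a_ia_{k-i}$. These are Catalan numbers, so $a_k\le4^k$. We show by induction that
\[
E_k(x,y)\le a_k(C\Lambda(t))^{k-1}t^{-\lfloor k/2\rfloor\Delta}\kappa(x,y),
\]
with the constant $C$ of (a). This is trivial for $k=1$. For $k\ge2$ we may assume that $x,y$ are not close, since otherwise $E_k(x,y)=0$. Split the excursion at its oldest inner entry $z$. We obtain excursions of lengths $i$ and $k-i$, and $z$ is the younger end of both. Apply the induction hypothesis to them, using $\Lambda(t_z)\le\Lambda(t)$ and $\lfloor i/2\rfloor+\lfloor(k-i)/2\rfloor\le\lfloor k/2\rfloor$. Then apply (a) with $j=\lfloor k/2\rfloor$, and sum over $i$.
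\end{proof}

A \emph{trace} is a reduced subsequence of a shortest path in $G$ in which consecutive entries are close or adjacent. Every shortest path contains a trace with the same ends: from each vertex, jump to the last later vertex of the path that is close or adjacent to it.

Lemma~\ref{lem:product} applies to every subsequence $Y$ of a shortest path, coloured by the index in $Y$ modulo $3$. Indeed, each entry has at most two neighbours in $Y$, and entries of the same colour have distance at least three. In particular,
\begin{equation}\label{eq:trace}
\Pr[y_0,\dots,y_m\text{ is a trace}]\le C^m\prod_{i=1}^m\kappa(y_{i-1},y_i),
\end{equation}
where we take for $F$ the consecutive pairs that are not close.

An entry of a reduced sequence is a \emph{record} if it is older than all preceding entries, or older than all following entries. Both ends are records. The birth times of the records first decrease and then increase, where either part may be empty. The piece between two consecutive records is an excursion, and we call its number of steps the \emph{gap}.

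\begin{lem}\label{lem:records}
Fix $k_1,\dots,k_h\ge1$ and birth times $t_0,\dots,t_h$. Write $u_i=\min\{t_{i-1},t_i\}$ and $v_i=\max\{t_{i-1},t_i\}$. Consider the probability that added points $w_0,\dots,w_h$ with these birth times are the records of some trace with gaps $k_1,\dots,k_h$. Its integral over the positions of $w_1,\dots,w_h$ is at most
\[
\prod_{i=1}^hC^{k_i}\Lambda(v_i)^{k_i/\delta_1}\,u_i^{-\gamma_1}\,v_i^{\gamma_1-1-\lfloor k_i/2\rfloor\Delta/\delta_1}.
\]
\end{lem}

\begin{proof}
For a large constant $C$, let
\[
K_i:=(C\Lambda(v_i))^{k_i}v_i^{-\lfloor k_i/2\rfloor\Delta}\rho(w_{i-1},w_i)^{-\delta_1}.
\]
These numbers depend only on the fixed points $w_i$. Given a trace as in the statement, delete the inner entries of every excursion with $K_i\ge1$, and call the remaining sequence $Y$. Let $F$ consist of the consecutive pairs that are not close and belong to an excursion with $K_i<1$. Then $Y$ and $F$ satisfy (a)--(c) of Lemma~\ref{lem:product}. By that lemma, the Mecke formula and Lemma~\ref{lem:excursion}~(b), the expected number of such sequences $Y$ is at most
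\[
\prod_{i:K_i<1}O(1)^{k_i}E_{k_i}(w_{i-1},w_i)\le\prod_{i=1}^h\min\{1,K_i\}.
\]
This also bounds the probability in question. Now integrate over the positions of $w_h,\dots,w_1$ in turn, using~\eqref{eq:space}.
\end{proof}

When $\Delta=0$, the remaining integral over birth times is the following.

\begin{lem}\label{lem:times}
Let $\gamma_1<\gamma_2<1$ and $\ell_*:=1/(n\log n)$. With $u_i,v_i$ as above,
\[
n\int\prod_{i=1}^hu_i^{-\gamma_1}v_i^{\gamma_1-1}\,dt_0\cdots dt_h\le C^hn^{2\gamma_2}\log n,
\]
where the integral runs over all sequences in $[\ell_*,1]$ that first decrease and then increase.
\end{lem}

\begin{proof}
We have $\int_u^1u^{-\gamma_1}v^{\gamma_1-1}v^{-\gamma_2}\,dv\le u^{-\gamma_2}/(\gamma_2-\gamma_1)$. Fix the index and the value $u$ of the minimum. Insert the factors $t_0^{-\gamma_2},t_h^{-\gamma_2}\ge1$ and integrate from both ends towards the minimum. This gives at most $C^hu^{-2\gamma_2}$. There are $h+1$ choices for the index, and $n\int_{\ell_*}^1u^{-2\gamma_2}du=O(n^{2\gamma_2}\log n)$ because $1/2<\gamma_2<1$.
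\end{proof}

Outside the subcritical regime, we bound round by round how old the vertices are that can be reached.

\begin{thm}\label{thm:speed}
Assume $\gamma\ge\gamma_c$ and fix $\chi>\sqrt\zeta$. For $\ell\in(0,1)$ put $\ell_j:=\ell^{\chi^j}$. Add to $X$ a vertex $o$ with uniform birth time. Then with probability $1-O(\ell^c)$, for all $j\ge0$, every vertex $x$ with $\dist(o,x)\le j$ satisfies $t_x\ge\ell_j$.
\end{thm}

\begin{proof}
Let $\zeta_1:=1+\Delta/(\delta_1(1-\gamma_1))$. For $\Delta=\Delta_0$ this equals $\gamma_1/(\delta_1(1-\gamma_1))$. So we can choose $\gamma_1>\gamma$, $\delta_1<\delta$ and $\Delta>\Delta_0$ such that $1<\zeta_1<\chi^2$. Then $\Lambda$ is bounded. Since $1+\lfloor k/2\rfloor(\zeta_1-1)\le\zeta_1^{k/2}$, the $i$-th factor in Lemma~\ref{lem:records} is at most
\[
C^{k_i}u_i^{-\gamma_1}v_i^{-(1-\gamma_1)e_i},\qquad\text{where }e_i:=\zeta_1^{k_i/2}.
\]

The event $t_o<\ell$ has probability $\ell$. If the conclusion fails and $t_o\ge\ell$, then there is a trace $o=y_0,\dots,y_m$ with $m\ge1$ and $t_{y_m}<\ell_m$. By passing to an initial segment we may assume $t_{y_i}\ge\ell_i$ for all $i<m$. Then $y_m$ is the oldest entry. So the records, at indices $0=j_0<\dots<j_h=m$, have decreasing birth times $t_0>\dots>t_h$.

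Fix these indices and integrate the bound of Lemma~\ref{lem:records} over the birth times, after inserting the factor $t_0^{-\gamma_1}\ge1$. For $1\le i\le h$, the variable $t_{i-1}$ contributes at most
\[
\int_{\ell_{j_{i-1}}}^1t^{-\gamma_1-(1-\gamma_1)e_i}\,dt\le C\,\ell_{j_{i-1}}^{(1-\gamma_1)(1-e_i)},
\]
and $t_h$ contributes $\int_0^{\ell_m}t^{-\gamma_1}dt\le C\ell_m^{1-\gamma_1}$. Altogether we obtain at most
\[
C^m\ell^{1-\gamma_1}\prod_{i=1}^h\left(\ell_{j_i}\,\ell_{j_{i-1}}^{-e_i}\right)^{1-\gamma_1}
=C^m\ell^{1-\gamma_1}\prod_{i=1}^h\ell_{j_{i-1}}^{(1-\gamma_1)(\chi^{k_i}-e_i)}\le(C\ell^c)^m,
\]
because $\chi^k-\zeta_1^{k/2}\ge k(\chi-\sqrt{\zeta_1})$. There are at most $2^m$ choices of indices. For small $\ell$, the sum over $m\ge1$ is $O(\ell^c)$.
\end{proof}

\section{Distances: Proof of Theorem~\ref{thm:dist}}

Whp $G$ has $(1+o(1))n$ vertices. So in order to prove that whp $\dist(o,o')>m$, it suffices to show that whp only $o(n^2)$ pairs of vertices have distance at most $m$.

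\begin{claim}
The lower bound in (i) holds, and so does the lower bound in (ii) for exact exponents.
\end{claim}

\begin{proof}
In case (i) we choose $\gamma_1>\max\{\gamma,1/2\}$ and $\delta_1<\delta$ with $\Delta_0<0$. This is possible since $\gamma_c>\max\{\gamma,1/2\}$. In case (ii) we take $\gamma_1=\gamma$ and $\delta_1=\delta$, so that $\Delta_0=0$. In both cases we put $\Delta=0$ and fix $\gamma_2\in(\gamma_1,1)$.

Whp no vertex is born before time $\ell_*$. Two vertices at distance at most $m$ are the first and last record of a trace with at most $m$ steps, and there are at most $2^m$ choices of gaps. By Lemmas~\ref{lem:records} and~\ref{lem:times}, the expected number of such record sequences with birth times at least $\ell_*$ is at most
\[
C^m\Lambda(\ell_*)^{m/\delta_1}\,n^{2\gamma_2}\log n.
\]
In case (i) the function $\Lambda$ is bounded, so this is $o(n^2)$ for $m=\lfloor c\log n\rfloor$ and small $c$. In case (ii) we have $\Lambda(\ell_*)=O(\log n)$. For $m=\lfloor\alpha\log n/\log\log n\rfloor$ the bound is then $n^{\alpha/\delta+2\gamma_2+o(1)}$. If $\alpha<2\delta(1-\gamma)=2\gamma$ and $\gamma_2$ is close to $\gamma$, this is $o(n^2)$.
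\end{proof}

\begin{claim}
The lower bound in (iii) and the first statement in (ii) hold.
\end{claim}

\begin{proof}
Fix $\chi>\sqrt\zeta$ and $\eps\in(0,1)$. Let $\ell:=1/\log n$ and $j:=\lfloor(1-\eps)\log\log n/\log\chi\rfloor$. By Theorem~\ref{thm:speed}, whp all but $o(n)$ vertices have the property that every vertex within distance $j$ has birth time at least $\ell_j$. If two vertices with this property have distance at most $2j$, then they are joined by a trace with at most $2j$ steps and all birth times at least $\ell_j$. By~\eqref{eq:trace} and~\eqref{eq:space}, the expected number of such traces is at most
\[
n\sum_{m\le2j}(C/\ell_j)^m=n^{1+o(1)},
\]
since $\log(1/\ell_j)\le(\log n)^{1-\eps}\log\log n$. So whp $\dist(o,o')>2j$. Now let $\eps\downarrow0$ and $\chi\downarrow\sqrt\zeta$, and recall that $\zeta=1$ in the critical regime.
\end{proof}

\begin{claim}
The upper bounds in (ii) and (iii) hold.
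\end{claim}

\begin{proof}
We apply Theorem~\ref{thm:cascade} with $p=1$. In case (iii), Lemma~\ref{lem:feasible}~(a) gives a set $H$ within which all distances are at most $(4+o(1))\log\log n/\log\lambda$, for any fixed $\lambda\in(1,\zeta)$. In case (ii), Lemma~\ref{lem:feasible}~(c) gives the bound
\[
\left(2\gamma\,\frac{k+1}{k-1}+o(1)\right)\frac{\log n}{\log\log n}
\]
for any fixed $k\ge2$.

Let $\eps>0$, and take $M$ from Theorem~\ref{thm:cascade}~(b). A bounded region contains finitely many vertices of $G_\infty$, and those that lie in infinite components are connected to each other. So by Fact~\ref{fact:limit} there is a constant $R$ such that, for large $n$, the following holds with probability at least $1-\eps$: any two vertices within spatial distance $M$ of $o$ whose components in $G$ have at least $R$ vertices are at graph distance at most $R$. The same holds for $o'$.

Whp the component of $H$ has at least $R$ vertices. By the lower bounds, whp the same is true of the component of $o$ and $o'$, unless they are not connected. Hence with probability at least $1-4\eps-o(1)$, either $o$ and $o'$ are not connected, or both are within graph distance $R$ of $H$. The claim follows by letting $\eps\downarrow0$, and $\lambda\uparrow\zeta$ or $k\to\infty$, respectively.
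\end{proof}

Together, the three claims prove Theorem~\ref{thm:dist}.

\section{Robustness threshold: Proof of Theorem~\ref{thm:main}}

\subsection*{Subcritical regime: (i).}
A shortest path in $G_p$ need not be a shortest path in $G$, and its vertices may share children that were removed. Following~\cite{JM17}, we therefore allow steps through such children.

\begin{claim}\label{claim:sub}
Let $\max\{\gamma,1/2\}<\gamma_2<\gamma_c$. If $p$ is small enough, then whp every component of $G_p$ has at most $n^{\gamma_2}\log n$ vertices.
\end{claim}

\begin{proof}
Choose $\max\{\gamma,1/2\}<\gamma_1<\gamma_2$ and $\delta_1<\delta$ with $\Delta_0<0$, and put $\Delta=0$. Then $\Lambda$ is bounded. Define an auxiliary graph $G'$ on the retained vertices by joining two of them if they are close, are adjacent in $G$, or have a common child in $G$. As $G_p\subseteq G'$, any two vertices of a component of $G_p$ are the ends of an induced path $y_0,\dots,y_m$ in $G'$. Such a path is reduced.

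We first show that for a fixed reduced sequence of added points,
\begin{equation}\label{eq:induced}
\Pr[y_0,\dots,y_m\text{ is an induced path in }G']\le(Cp)^m\prod_{i=1}^m\kappa(y_{i-1},y_i).
\end{equation}
Suppose that the event occurs. Whenever $y_{i-1}$ and $y_i$ are neither close nor adjacent in $G$, choose a common child $z_i$. Since the path is induced, $y_i$ and $y_j$ are not adjacent and have no common child if $|i-j|\ge2$. It follows that the $z_i$ are distinct from each other and from all $y_j$, and that $z_i$ is not a child of any $y_j$ other than $y_{i-1}$ and $y_i$.

Let $Y$ consist of all $y_i$ and $z_i$. For each consecutive pair $y_{i-1},y_i$ that is not close, put into $F$ either the edge between them or their two edges to $z_i$. The first entries of the pairs in $F$ are among the $y_i$. Each $y_i$ has at most two children in $Y$, one on either side. So with the colouring by parity, conditions (a)--(c) of Lemma~\ref{lem:product} hold.

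There are at most $2^m$ choices for the set of indices $i$ at which $z_i$ is present. For each choice we apply Lemma~\ref{lem:product} and the Mecke formula, and integrate out the $z_i$ with Lemma~\ref{lem:excursion}~(a). Independently of $G$, all $y_i$ are retained with probability $p^{m+1}$. This proves~\eqref{eq:induced}.

Now integrate~\eqref{eq:induced} over all reduced sequences with birth times at least $\ell_*$. There are at most $2^m$ choices for the indices of the records. We integrate over the inner entries of the excursions by Lemma~\ref{lem:excursion}~(b), over the positions of the records by~\eqref{eq:space}, and over their birth times by Lemma~\ref{lem:times}. So the expected number of induced paths of positive length with birth times at least $\ell_*$ is at most
\[
\sum_{m\ge1}(Cp)^m\,n^{2\gamma_2}\log n\le n^{2\gamma_2}\log n,
\]
provided that $p\le1/(2C)$. Whp no vertex is born before $\ell_*$, and then a component of $G_p$ with $N$ vertices gives at least $N(N-1)$ such paths. The claim follows from Markov's inequality.
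\end{proof}

Since $\gamma_2$ may be arbitrarily close to $\max\{\gamma,1/2\}$, this proves (i).

\subsection*{Critical and supercritical regime: (ii), (iii).}
Fix $p\in(0,1]$. Schedule (A) is feasible by Lemma~\ref{lem:feasible}~(b) in case (ii), and by Lemma~\ref{lem:feasible}~(a) in case (iii). So by Theorem~\ref{thm:cascade}~(a), whp $G_p$ has a component of size $\Theta(n)$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}

In every dimension, geometry moves the robustness threshold of preferential attachment from $\tau=3$ to $\tau=2+1/\delta$. For affine rules the network is robust if and only if $\tau\le2+1/\delta$, while it is ultra-small if and only if $\tau<2+1/\delta$. The two criteria differ because a hub can raise its growth exponent only by using unboundedly many generations of descendants.

Two questions remain natural. First, Claim~\ref{claim:sub} gains a factor $p$ from each vertex of a shortened path, and it does not cover the removal of edges in place of vertices. Second, one can ask when a localised bootstrap percolation with threshold $k\ge2$, as studied in~\cite{KL}, spreads through $G_p$. Our cascade activates each descendant through a single neighbour, so that problem needs a different construction.

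\end{document}
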